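\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Disordered Quantum Spin Chains: Return Rate and Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B44; Secondary 82C10, 37H15, 60B20, 31A05}

\begin{abstract}
The return rate of a quantum spin chain is the exponential decay rate, in the length of the chain, of the probability of finding the initial state again at time $t$. Its cusps are known as dynamical quantum phase transitions. Numerical work suggests that they disappear when all couplings are random. We prove this for open chains with arbitrary finite-range interactions, product initial states and independent couplings having a smooth log-concave density, however weak the disorder. The return rate exists almost surely and is infinitely differentiable wherever it is finite. It is finite outside a closed set of times of Hausdorff dimension zero. This set is empty if the interaction is classical or if the initial state is also weakly disordered. We obtain the same results at every complex temperature and show that the zeros of the partition function have a deterministic limiting distribution.
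\end{abstract}

\maketitle

\section{Introduction}

Heyl, Polkovnikov and Kehrein \cite{HPK} observed that the Loschmidt amplitude $\la e^{-itH}\Psi,\Psi\ra$ of a quantum spin chain behaves like a partition function at the complex inverse temperature $z=it$. As the length $n$ of the chain grows, its zeros can gather on curves that cross the time axis. At a crossing, the \emph{return rate}
$$
r(t)=-\lim_{n\to\infty}\frac1n\log|\la e^{-itH}\Psi,\Psi\ra|^2
$$
has a cusp. Such singularities are called \emph{dynamical quantum phase transitions}. They are also found in non-integrable chains \cite{KS}, where they can be traced to a crossing of the leading eigenvalues of a transfer matrix \cite{AS}; see \cite{Heyl} for a survey.

The effect of quenched disorder on these transitions has been studied mostly by numerical methods. For free fermion chains with weak disorder in some of the couplings, the cusps were reported to persist \cite{MB,CLZT}. Two-dimensional regions of zeros were found in \cite{VO}. Gurarie \cite{Gur} and Trapin, Halimeh and Heyl \cite{THH} found new types of singularities in classical Ising chains that retain one non-random coupling. On the other hand, Gurarie \cite{Gur} and Halimeh, Yegovtsev and Gurarie \cite{HYG} predicted that \emph{no singularities remain when all couplings are independent random variables}. In \cite{HYG} this is formulated for commuting Hamiltonians. It is also supported there by exact diagonalization of the Ising chain with random bonds, random transverse fields and random longitudinal fields. The existence and self-averaging of $r(t)$ are taken for granted in this literature.

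To our knowledge, neither the prediction nor the existence of $r(t)$ beyond short times has been proved for an interacting disordered quantum chain. Cluster expansions give analyticity only at short times \cite{WA}. The rounding theorems for equilibrium transitions \cite{AW,GAL} use convexity and the positivity of Boltzmann weights, and both are lost at complex $z$. The top Lyapunov exponent of irreducible, contracting products of invertible matrices is known to be regular \cite{LP,Per}. But the transfer operators of a quantum chain are infinite-dimensional and need not be invertible. Ruelle's theorem \cite{Rue} describes the norm of their product, whereas the amplitude is one particular matrix coefficient, which cancellations could make much smaller.

In this paper we prove that $r(t)$ exists, and that arbitrarily weak smooth disorder in all couplings removes every singularity at which $r$ stays finite. No integrability, localization or gap assumption is made. For classical interactions, and for arbitrary interactions with a weakly disordered initial state, $r$ is smooth at all times. For a fixed initial state and a non-classical interaction, one point is left open: we cannot exclude that $r=+\infty$ on a closed set of dimension zero.

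The proof rests on two facts. First, setting the couplings of one bond to zero cuts the chain. Zero need not be a possible value of the couplings, but analyticity lets us compare typical couplings with zero ones, and this controls the cancellations. Cartan-type estimates are used in a related way in \cite{GS}. Second, changing $t$ only changes the law of the rescaled couplings. Hence $r$ is smooth once the two ends of a long chain are shown to decouple faster than any power of its length.

The results are stated in Section~\ref{sec:results}. Those on the return rate are proved in Section~\ref{sec:rate}, and the result on zeros in Section~\ref{sec:zeros}.

\section{Statement of results}\label{sec:results}

\subsection{Notation}
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_k$ for the $L^k$-norm of a random variable. The letters $C$ and $c$ stand for positive constants that may vary from line to line.

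A probability density $\varphi$ on $\R^d$ is called \emph{admissible} if it is infinitely differentiable and log-concave, and if
\begin{equation}\label{eq:adm}
\varphi(x)\le Ce^{-c|x|^2},\qquad |\partial^\alpha\varphi|\le C_\alpha\varphi^{3/4}\quad\text{for every multi-index }\alpha .
\end{equation}
Every non-degenerate Gaussian density is admissible. So is the normalized bump $\exp(-\delta^2/(\delta^2-|x-x_0|^2))$ on the ball $|x-x_0|<\delta$, for any $x_0$ and any $\delta>0$. Products of admissible densities are admissible.

Fix Hermitian matrices $h_1,\dots,h_p$ on $\C^q\otimes\C^q$. Let $J_1,J_2,\dots$ be i.i.d.\ vectors in $\R^p$ with an admissible density. On the sites $0,\dots,n$ put
\begin{equation}\label{eq:model}
H_n=\sum_{j=1}^n\sum_{a=1}^pJ_j^a\,h_a^{(j-1,j)},\qquad
Z_n(z)=\Tr\bigl((\rho_0\otimes\dots\otimes\rho_n)\,e^{-zH_n}\bigr),
\end{equation}
where $z\in\C$ and $h_a^{(j-1,j)}$ acts on the sites $j-1$ and $j$. We consider two kinds of states.
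\begin{itemize}
\item \emph{Fixed state.} All $\rho_j$ equal a given density matrix $\rho$. A pure $\rho$ gives the Loschmidt amplitude, and $\rho=I/q$ gives the normalized partition function.
\item \emph{Random state.} Each $\rho_j$ is the projection on a vector $\psi_j$. The $\psi_j$ are i.i.d., independent of the couplings, and have an admissible density on $\C^q=\R^{2q}$. This density may be concentrated arbitrarily close to a given vector.
\end{itemize}
Fields are included by taking $h_a$ of the form $I\otimes h$. Finite-range interactions and periodic product states reduce to \eqref{eq:model} by grouping sites. Examples are the XXZ chain and the Ising chain in a transverse and a longitudinal field, with every coupling perturbed by independent Gaussian noise.

\subsection{Results on the return rate}
The first theorem gives the thermodynamic limit at every complex temperature.

\begin{theorem}\label{th:limit}
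There is a non-random subharmonic function $f\colon\C\to[-\infty,\infty)$ with $f(0)=0$ such that, for every $z\in\C$,
$$
\lim_{n\to\infty}\frac1n\log|Z_n(z)|=f(z)\qquad\text{a.s.}
$$
The set $\Omega=\{z\ne0\colon f(z)>-\infty\}$ is open, its complement is polar, and $f$ is continuous on $\Omega$.
\end{theorem}

Our main result says that $f$ is smooth along every ray from the origin.

\begin{theorem}\label{th:smooth}
For every $z\in\Omega$, the function $t\mapsto f(tz)$ is infinitely differentiable near $t=1$. Each of its derivatives at $t=1$ is bounded locally uniformly in $z\in\Omega$.
\end{theorem}

\begin{theorem}\label{th:finite}
We have $\Omega=\C\setminus\{0\}$ in each of the following cases:
\begin{enumerate}
\item the state is random;
\item the state is fixed and $h_1,\dots,h_p$ are diagonal in the standard product basis.
\end{enumerate}
\end{theorem}

Polar sets have Hausdorff dimension zero, and $f$ is upper semicontinuous. Taking $z=it$, we therefore obtain the following.

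\begin{corollary}\label{cor:main}
The return rate $r(t)=-2f(it)$ exists a.s.\ for each $t>0$ and defines a continuous map $(0,\infty)\to[0,\infty]$. It is infinitely differentiable wherever it is finite, and it is finite outside a closed subset of $(0,\infty)$ of Hausdorff dimension zero. In the cases of Theorem~\ref{th:finite}, $r\in C^\infty(0,\infty)$.
\end{corollary}

\subsection{Results on zeros}
Zeros are counted with multiplicity. Let $\mu=\frac1{2\pi}\Delta f$, where the Laplacian is taken in the sense of distributions.

\begin{theorem}\label{th:zeros}
With probability one, for every continuous $g\colon\C\to\R$ with compact support,
$$
\lim_{n\to\infty}\frac1n\sum_{z\colon Z_n(z)=0}g(z)=\int g\,d\mu .
$$
Moreover, for every compact $K\subset\Omega$ there is $C_K$ such that
$$
\mu\{z\in K\colon a\le|z|\le b\}\le C_K(b-a),\qquad 0<a\le b .
$$
\end{theorem}

\subsection{Discussion, extensions and open questions}
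Some non-random couplings must be excluded. Indeed, a disordered chain placed next to an uncoupled clean chain is again a chain, and it inherits the cusps of the clean one.

The smoothness of the density cannot be dropped either. Take $p=1$, $h_1=\sigma^z\otimes\sigma^z$ and $\rho=I/2$. Then $Z_n(it)=\prod_j\cos(tJ_j)$, so that $r(t)=-2\,\E\log|\cos(tJ_1)|$. If $J_1$ is uniform on $[a,b]\subset(0,\infty)$, then $r'$ is unbounded near $t=\pi/(2b)$.

The same example shows that $C^\infty$ cannot be replaced by real analytic. Suppose that $J_1$ has an admissible density with support $[a,b]$. Near $t=\pi/(2b)$ and in the variable $\log t$, the function $r$ is an analytic function plus the logarithmic potential of a density whose support ends at this point. Such a potential is not analytic there. We do not know whether $r$ is analytic for Gaussian couplings.

We expect that $\Omega=\C\setminus\{0\}$ always holds. Periodic boundary conditions require a separate analysis, since the return rate can depend on the boundary conditions even without disorder \cite{LFTC}. Dimensions two and higher are open.

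\section{Proofs of the results on the return rate}\label{sec:rate}

\subsection{Small values of entire functions}
We start with a form of Cartan's estimate that records the gain from a large radius.

\begin{lemma}\label{lem:cartan}
Let $R\ge16$ and $0<\eta\le1$. Let $h$ be entire, with $|h|\le1$ on $\{|w|\le R\}$ and $|h(0)|\ge e^{-Y}$. Then, with an absolute constant $C$,
$$
\log|h(w)|\ge-CY\Bigl(1+\frac{\log(1/\eta)}{\log R}\Bigr)
$$
for all $w\in[-2,2]$ outside a set of Lebesgue measure at most $\eta$.
\end{lemma}

\begin{proof}
By Jensen's formula, $h$ has $N\le Y/\log(R/4)\le2Y/\log R$ zeros $a_1,\dots,a_N$ in the disc $|w|<4$. Divide $h$ by the corresponding Blaschke product of this disc. The quotient has no zeros, is bounded by $1$, and has modulus at least $e^{-Y}$ at $0$. By Harnack's inequality its modulus is at least $e^{-3Y}$ for $|w|\le2$.

For $|w|\le2$, the Blaschke product has modulus at least $\prod_i(|w-a_i|/6)$. By the Boutroux--Cartan lemma, $\prod_i|w-a_i|\ge(\eta/4e)^N$ outside discs of total diameter at most $\eta$. Hence $\log|h|\ge-3Y-N\log(24e/\eta)$ outside these discs.
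\end{proof}

We also need the geometric Kannan--Lov\'asz--Simonovits lemma, in the form given by Nazarov, Sodin and Volberg \cite[Lemma~A]{NSV}. Let $X$ have a continuous log-concave density, let $S$ be a compact convex subset of its support, let $E\subset S$ be closed, and let $N>1$. Let $E_N$ be the set of $x\in E$ such that $E$ occupies at least the fraction $1-1/N$ of every segment in $S$ containing $x$. Then
\begin{equation}\label{eq:kls}
\P[X\in E_N\mid X\in S]\le\P[X\in E\mid X\in S]^N .
\end{equation}

\begin{lemma}\label{lem:small}
Let $X=(X_1,\dots,X_m)$ have i.i.d.\ components with an admissible density $\varphi$ on $\R^d$. Let $g$ be entire on $\C^{dm}$ with $|g(\zeta)|\le\exp(C_1(m+|\zeta|^2))$, and let $Y\ge0$. The following statements hold, with constants depending on $C_1$, $\varphi$ and the indicated parameters only.
\begin{enumerate}
\item If $|g(x^0)|\ge e^{-Y}$ at a real point with $|x^0|\le R_0$, then
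$\|\log|g(X)|\,\|_k\le C_{k,m,R_0}(1+Y)$.
\item If $\P[|g(X)|\ge e^{-Y}]\ge1/2$, then $\|\log|g(X)|\,\|_k\le C_k(m+Y)$.
\item If $|g(0)|\ge e^{-Y}$, $R\ge16$ and $0<\eta\le1$, then
$$
\P\Bigl[\log|g(X)|<-C(Y+mR^2)\Bigl(1+\frac{\log(1/\eta)}{\log R}\Bigr)\Bigr]\le Cm\eta+e^{-cm}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:adm}, there is $K_0$ such that $\P[|X|^2>Km]\le e^{-cKm}$ for all $K\ge K_0$. Hence the positive part of $\log|g(X)|$ has $L^k$-norm at most $C_km$. It remains to treat the negative part.

(1) Let $\theta$ be a real unit vector and $L\ge1$ an integer. Apply Lemma~\ref{lem:cartan} with $R=16$ to $w\mapsto e^{-CL^2}g(x^0+wL\theta)$ and integrate the resulting tail bound. This gives
$$
\int_0^L\bigl(\log^-|g(x^0+s\theta)|\bigr)^k\,ds\le CL(Y+L^2)^k .
$$
Now use polar coordinates centred at $x^0$. On the shell $L-1\le s\le L$, the density times the Jacobian is at most $CL^{dm}e^{-cL^2}$. Summing over $L$ proves (1).

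(2) Let $K$ be large. Choose a compact convex set $S\subset\{|x|^2\le Km\}$ on which the density of $X$ is positive and for which $\P[X\notin S]\le2e^{-cK}\le1/4$. Let $x\in S$ satisfy $|g(x)|\ge e^{-Y}$. A segment in $S$ through $x$ has the form $\{x+wy\colon w\in I\}$, where $I\ni0$ has length one and $|y|\le2\sqrt{Km}$. Apply Lemma~\ref{lem:cartan} to $e^{-CKm}g(x+wy)$ with $R=16$ and $\eta=e^{-K}$. It shows that $x\in E_N$, where
$$
N=e^K,\qquad E=\{x'\in S\colon\log|g(x')|\ge-CK^2(Y+m)\}.
$$
By \eqref{eq:kls}, $\P[X\in E\mid X\in S]^N\ge1/4$. Thus $\P[X\notin E]\le Ce^{-cK}$ for all large $K$, which implies (2).

(3) Let $W$ be uniform on $[1,1+\eta]$ and independent of $X$. On the event $|X|^2\le K_0m$, apply Lemma~\ref{lem:cartan} to $w\mapsto e^{-CmR^2}g(wX)$, with $\eta^2$ in place of $\eta$. It shows that $\log|g(WX)|$ violates the stated bound with probability at most $\eta+e^{-cm}$. By \eqref{eq:adm}, the laws of $wX_1$ and $X_1$ are within $C(w-1)$ in total variation for $1\le w\le2$. So the laws of $WX$ and $X$ are within $Cm\eta$.
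\end{proof}

\subsection{The transfer operator}
We use a continuous-time version of the quantum transfer matrix; compare \cite{AS}.

The random data attached to the bond $(j-1,j)$ and the site $j$ form a \emph{letter} $X_j\in\R^d$. For a fixed state, a letter is $x=J$, and we put $\rho(x)=\rho$. For a random state, fix a unit vector $\psi_*$. A letter is then $x=(J,\xi)$, with $X_j=(J_j,\psi_j-\psi_*)$, and we put $\rho(x)=|\psi_*+\xi\ra\la\psi_*+\xi|$. This unnormalized matrix is a polynomial in the real coordinates of $\xi$, so it extends to complex letters. In both cases the $X_j$ are i.i.d.\ with an admissible density $\varphi$, and $\Tr\rho(0)=1$. For a fixed state, the symbol $\xi$ below should be ignored.

Write $h_a=\sum_{\alpha\in\mathcal A}c_{a\alpha}E_\alpha\otimes E'_\alpha$ with matrix units $E_\alpha,E'_\alpha$, and let $c_\alpha(y)=\sum_ay^ac_{a\alpha}$ for $y\in\C^p$. Consider finite subsets $\omega$ of $[0,1]\times\mathcal A$. Let $\nu$ be the measure on such sets given, on $k$-point sets, by Lebesgue measure on the ordered times and counting measure on the labels. In particular $\nu(\{\emptyset\})=1$. For $c(y)^\omega=\prod_{(s,\alpha)\in\omega}c_\alpha(y)$ we have
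\begin{equation}\label{eq:fock}
\int|c(y)^\omega|^2\,\nu(d\omega)=\exp\sum_\alpha|c_\alpha(y)|^2,\qquad\int\nu(d\omega)=e^{|\mathcal A|}.
\end{equation}
Given $\omega$ and $\omega'$, multiply, in the order of their times, the matrices $E'_\alpha$ for $(s,\alpha)\in\omega$ and $E_\alpha$ for $(s,\alpha)\in\omega'$. Let $\Theta_\rho(\omega,\omega')$ be the trace of $\rho$ times this product. Its modulus is at most the trace norm of $\rho$.

Expand $e^{-zH_n}$ in its power series, and write $1/k!$ as the volume of the simplex $0<s_1<\dots<s_k<1$. Grouping the factors by bonds gives
\begin{equation}\label{eq:dyson}
Z_n(z)=\int\prod_{j=1}^nc(-zJ_j)^{\omega_j}\prod_{j=0}^n\Theta_{\rho_j}(\omega_j,\omega_{j+1})\,\nu(d\omega_1)\cdots\nu(d\omega_n),
\end{equation}
where $\omega_0=\omega_{n+1}=\emptyset$. Define operators on $L^2(\nu)$ by
$$
(T_z(x)u)(\omega')=\int\Theta_{\rho(x)}(\omega,\omega')\,c(-zJ)^\omega\,u(\omega)\,\nu(d\omega).
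$$
By \eqref{eq:fock} they are Hilbert--Schmidt and entire in $(z,x)$. Let $e=\Theta_{\rho(0)}(\emptyset,\cdot)$. Then $e(\emptyset)=1$ and $T_z(0)u=u(\emptyset)e$. We also have the scaling relation
\begin{equation}\label{eq:scale}
T_{tz}(J,\xi)=T_z(tJ,\xi).
\end{equation}

For a \emph{word} $w=(x_1,\dots,x_k)$, write $T_w=T_z(x_k)\cdots T_z(x_1)$. We now pass to the minimal realization, as in linear systems theory. Let $V$ be the closed span of the vectors $T_we$ over all complex words, including the empty one. Let $V_0$ consist of those $u\in V$ for which $(T_wu)(\emptyset)=0$ for all words $w$. By \eqref{eq:scale}, these spaces are the same for all $z\ne0$. By the identity theorem, real words suffice in both definitions.

The operators $T_z(x)$ and the evaluation at $\emptyset$ descend to $\mathcal H=V/V_0$. Choose an equivalent inner product on $\mathcal H$ for which $e$ is a unit vector and the evaluation is $\la\cdot,e\ra$. From now on all operators act on $\mathcal H$. They have the following properties.
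\begin{itemize}
\item[(T1)] $T_z(x)$ is entire with Hilbert--Schmidt values, and $\|T_z(x)\|\le e^{C(1+|x|^2)}$ on $\C^d$, locally uniformly in $z$.
\item[(T2)] $T_z(0)=P$, the orthogonal projection on $e$.
\item[(T3)] For $z\ne0$, the vectors $T_we$ over real words $w$ span a dense subspace, and so do the vectors $T_w^*e$.
\end{itemize}
The adjoint family $T_{\bar z}(\bar x)^*$ also satisfies (T1)--(T3).

For an integer interval $I$, let $M_I$ be the ordered product of the $T_z(X_j)$, $j\in I$. Put $M_n=M_{[1,n]}$ and
$$
G_I=\la M_Ie,e\ra,\qquad Y_I=\log\frac{\|M_I\|}{|G_I|}\ge0,\qquad b_n(z)=\E\log\|M_n\|,
$$
and abbreviate $G_n=G_{[1,n]}$, $Y_n=Y_{[1,n]}$. By (T2) and Lemma~\ref{lem:small}(1), for fixed $n$ all moments of $\log|G_n|$ and $\log\|M_n\|$ are bounded locally uniformly in $z$. In particular $b_n$ is finite and continuous. It is subharmonic because $\log\|M_n\|$ is. By subadditivity,
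$$
\lambda(z):=\lim_{n\to\infty}b_n(z)/n=\inf_nb_n(z)/n
$$
is the decreasing limit of $2^{-j}b_{2^j}$, so it is subharmonic. At $z=0$ all factors have rank one, and $\lambda(0)=\E\log\Tr\rho(X_1)$ is finite. We define
$$
f(z)=\lambda(z)-\lambda(0).
$$
By \eqref{eq:dyson}, $Z_n=G_n$ for a fixed state. For a random state,
\begin{equation}\label{eq:Zrandom}
Z_n\prod_{j=0}^n|\psi_j|^2=\la M_nv_0,e\ra,\qquad v_0=T_z(0,\psi_0-\psi_*)e,\qquad\la v_0,e\ra=|\psi_0|^2 .
\end{equation}

\subsection{Lower bounds for matrix coefficients}\label{sub:lower}
This subsection and the next use only (T1)--(T3), so they apply to the adjoint family as well.

Fix a closed disc $D\subset\C\setminus\{0\}$. Multiply $T_z(x)$ by $\exp(-\kappa\sum_ix_i^2)$, with $\kappa$ so large that
$$
\|T_z(x)\|\le e^{\beta-|x|^2},\qquad z\in D,\ x\in\R^d,
$$
for some $\beta\ge0$. This normalization preserves (T1)--(T3). It subtracts $\kappa\sum_j|X_j|^2$ from the logarithm of each matrix coefficient, and the constant $\kappa\E|X_1|^2$ from $\lambda$. We keep it until further notice. Its purpose is that
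$$
\mathcal T=\{T_z(x)\colon z\in D,\ x\in\R^d\}
$$
is now a relatively norm-compact set of compact operators.

\begin{lemma}\label{lem:connect}
Let $\mathcal C$ be a norm-compact set of non-zero operators. There is $k_0$ with the following property. If $M'$ and $M''$ are independent copies of $M_{k_0}$, then each moment of $\log|\la M'QM''e,e\ra|$ is bounded uniformly in $Q\in\mathcal C$ and $z\in D$.
\end{lemma}

\begin{proof}
By (T3), for each pair $(Q,z)$ there are real words with $\la T_wQT_{w'}e,e\ra\ne0$. By compactness, finitely many pairs of words suffice to bound this quantity away from zero on $\mathcal C\times D$. By (T2), adding zero letters at the two outer ends does not change it. So we may take all the words of the same length $k_0$. Now apply Lemma~\ref{lem:small}(1).
\end{proof}

Let $\mathcal K$ be a compact set of unit vectors, and take $Q=\la\cdot,e\ra v$ and $Q=\la\cdot,v\ra e$ with $v\in\mathcal K$. The coefficient then factorizes, and each factor is bounded by $e^{\beta k_0}$. Hence
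\begin{equation}\label{eq:ends}
\|\log|\la M_{k_0}v,e\ra|\,\|_k+\|\log|\la M_{k_0}e,v\ra|\,\|_k\le C_k,\qquad v\in\mathcal K,\ z\in D .
\end{equation}

Fix $A\ge1$ and put $D_A=\{z\in D\colon\lambda(z)\ge-A\}$. \emph{All constants in the rest of this subsection are uniform in $z\in D_A$.} On $D_A$ we have $-An\le b_n\le\beta n$.

\begin{lemma}\label{lem:good}
For every $\eta>0$ there is $L_0$ such that, for all $L\ge L_0$ and $z\in D_A$, some integer $\ell\in[L,3L]$ satisfies
$$
\E Y_\ell\le\eta\ell,\qquad\|\log|G_\ell|\,\|_k\le C_k\ell\quad\text{for all }k.
$$
The constants $C_k$ do not depend on $\eta$.
\end{lemma}

\begin{proof}
The sum of $b_m-b_{m-2}$ over $m=L+2,L+4,\dots,L+2\lfloor L/2\rfloor$ is at least $-(2A+\beta)L$. So $b_m-b_{m-2}\ge-6A-3\beta$ for some $m\in[L,2L]$.

Let $0<\delta\le1/8$. The variable $\log\|M_m\|-\log\|M_{[2,m-1]}\|$ is at most $2\beta$. By Markov's inequality there is $a=a(\delta)$ such that it is at least $-a$ with probability at least $1-\delta$. On this event $M_m/\|M_m\|$ belongs to
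$$
\mathcal C=\overline{\{SQS'\colon S,S'\in\mathcal T,\ \|Q\|\le e^a\}}\cap\{\|\cdot\|=1\}.
$$
This set is compact. Indeed, the elements of $\mathcal T$ are uniformly approximated by their compressions to a fixed finite-dimensional subspace.

Take $k_0$ from Lemma~\ref{lem:connect} and put $\ell=m+2k_0$, so that $\ell\le3L$ for large $L$. Write $M_\ell$ as a product of three independent blocks of lengths $k_0$, $m$ and $k_0$, and condition on the middle one. Lemma~\ref{lem:connect} gives $K=K(\delta)$ such that $\P[Y_\ell>K]\le2\delta$.

Markov's inequality also gives $\P[\log\|M_\ell\|<-4(A+\beta)\ell]\le1/4$. Hence, once $L\ge K$,
$$
\P\bigl[\log|G_\ell|\ge-(4A+4\beta+1)\ell\bigr]\ge1/2 .
$$
Lemma~\ref{lem:small}(2) now yields the moment bounds. Since $Y_\ell\le\beta\ell-\log|G_\ell|$, the Cauchy--Schwarz inequality gives $\E Y_\ell\le K+C\ell\sqrt\delta$. Choose first $\delta$ and then $L_0$.
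\end{proof}

\begin{proposition}\label{prop:dev}
Let $\mathcal K$ be a compact set of unit vectors, and let $\eps>0$ and $k\ge1$. Then
\begin{equation}\label{eq:dev}
\P\bigl[|\la M_nv,u\ra|\le e^{(\lambda-\eps)n}\bigr]\le Cn^{-k},\qquad u,v\in\mathcal K,\ n\ge1 .
\end{equation}
Moreover, there is $n_0=n_0(\mathcal K)$ such that
\begin{equation}\label{eq:mom}
\|\log|\la M_nv,u\ra|\,\|_k\le C_kn,\qquad u,v\in\mathcal K,\ n\ge n_0 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Take a small $\eta>0$, and let $\ell$ be given by Lemma~\ref{lem:good} with $L=\lfloor\sqrt n\rfloor$. Take $k_0$ as in \eqref{eq:ends}.

Set aside the first $k_0$ and the last $k_0$ letters, with products $M'$ and $M''$. Between them place $s=\lfloor(n-2k_0-1)/(\ell+1)\rfloor$ blocks $I_1,\dots,I_s$ of length $\ell$. Call the remaining letters \emph{free}, and arrange that each block has a free letter on both sides. The number $m$ of free letters satisfies $c\sqrt n\le m\le C\sqrt n$.

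Condition on the letters that are not free, and regard
$$
g=\la M_nv,u\ra/W,\qquad W=e^{2\beta k_0}\prod_{i=1}^s\|M_{I_i}\|,
$$
as a function of the free letters. By (T1), it satisfies the growth condition of Lemma~\ref{lem:small} with a constant $C_1$ that does not depend on $\eta$. By (T2),
$$
-\log|g(0)|=2\beta k_0-\log|\la M'v,e\ra|-\log|\la M''e,u\ra|+\sum_{i=1}^sY_{I_i}.
$$

The variables $Y_{I_i}$ are i.i.d.\ with $L^j$-norms at most $C_j\ell$, and the same holds for the $\log\|M_{I_i}\|$. By the Marcinkiewicz--Zygmund inequality, their centred sums have $L^j$-norms at most $C_j\sqrt s\,\ell\le C_jn^{3/4}$, for every $j$. Recall \eqref{eq:ends} and the bounds $\E Y_\ell\le\eta\ell$ and $b_\ell\ge\ell\lambda$. It follows that, outside an event of probability at most $Cn^{-k}$,
$$
-\log|g(0)|\le3\eta n,\qquad\log W\ge(\lambda-2\eta)n .
$$

Now apply Lemma~\ref{lem:small}(3) with $R=n^{1/8}$ and with $n^{-k-1}$ as its small parameter. Outside a further event of probability at most $Cn^{-k}$, we get
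$$
\log|g|\ge-C'k(\eta n+n^{3/4}),
$$
where $C'$ does not depend on $\eta$. Choosing $\eta$ small in terms of $\eps$ and $k$ proves \eqref{eq:dev}. Finally, \eqref{eq:mom} follows from \eqref{eq:dev} with $\eps=1$ and Lemma~\ref{lem:small}(2).
\end{proof}

Next we show that, on average, a matrix coefficient is within a bounded factor of the norm.

\begin{proposition}\label{prop:boundary}
For any unit vectors $u$ and $v$ there are $n_0$ and $C$ such that
\begin{equation}\label{eq:boundary}
\E\log\frac{\|M_n\|}{|\la M_nv,u\ra|}\le C,\qquad n\ge n_0 .
\end{equation}
Moreover, for all $n$ beyond a threshold uniform on $D_A$,
\begin{equation}\label{eq:rate}
n\lambda\le b_n\le n\lambda+C .
\end{equation}
\end{proposition}

\begin{proof}
Let $Q$ be either the identity or the orthogonal projection on $v$, and put $W_j=M_jQ$. We claim that, for all large $n$,
\begin{equation}\label{eq:onesided}
\E\log\bigl(\|W_n\|/\|W_n^*u\|\bigr)\le C .
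\end{equation}
For $Q=I$, this compares $\|M_n\|$ with $\|M_n^*u\|$. Applied to the adjoint family, with $u$ and $v$ exchanged and with $Q$ a projection, it compares $\|M_n^*u\|$ with $|\la M_nv,u\ra|$. So the claim implies \eqref{eq:boundary}.

Put $a=A+2$. Let $\mathcal K$ consist of $u$, $v$ and the closure of
$$
\{Sy/\|Sy\|\colon S\in\mathcal T,\ \|y\|\le1,\ \|Sy\|\ge e^{-a}/2\}.
$$
This is a compact set of unit vectors. Let $n_0$ be as in \eqref{eq:mom}. Note that \eqref{eq:mom} implies $W_j\ne0$ a.s.\ for all $j$.

Call $j\ge1$ \emph{good} if $\|W_j\|\ge e^{-a}\|W_{j-1}\|$, and declare $0$ good. For a good $j\ge1$, choose a unit vector $y_j$ with $\|W_jy_j\|\ge\|W_j\|/2$, measurably in $X_1,\dots,X_j$. Let $y_0=v$. Then $v_j=W_jy_j/\|W_jy_j\|$ belongs to $\mathcal K$. For the other indices put $v_j=v$.

Let $\tau$ be the last good index in $[0,n-n_0]$. Suppose that $\tau=j$ and $h=n-n_0-j\ge1$. Then $\|W_{j+h}\|\le e^{-ah}\|W_j\|$, and so
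$$
\|M_{(j,j+h]}v_j\|\le2e^{-ah}\le e^{(\lambda-1)h}.
$$
The vector $v_j$ is independent of the later letters. Thus \eqref{eq:dev} gives $\P[\tau=j]\le C(1+h)^{-6}$, a bound that also holds for $h=0$. On the event $\{\tau=j\}$ we have
$$
\log\frac{\|W_n\|}{\|W_n^*u\|}\le\log2+\beta(n-j)-\log|\la M_{(j,n]}v_j,u\ra| .
$$
By \eqref{eq:mom}, the right-hand side has $L^2$-norm at most $C(n_0+h)$. By the Cauchy--Schwarz inequality, the expectation in \eqref{eq:onesided} is at most $C\sum_{h\ge0}(1+h)^{-3}(n_0+h)$. This proves the claim.

To prove \eqref{eq:rate}, write $M_{2n+1}=M'T_z(X_{n+1})M''$ and condition on $M'$ and $M''$. By (T2), the function
$$
x\mapsto\frac{\la M'T_z(x)M''e,e\ra}{\|M'\|\,\|M''\|}
$$
has modulus $\exp(-Y_n-Y_{[n+2,2n+1]})$ at $x=0$. Lemma~\ref{lem:small}(1) and \eqref{eq:boundary} give $b_{2n+1}\ge2b_n-C$. Since $b_{2n+1}\le b_{2n}+\beta$, we obtain $b_{2n}\ge2b_n-C$. Iterating yields $\lambda\ge(b_n-C)/n$.
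\end{proof}

\begin{corollary}\label{cor:cont}
If $z_0$ is an interior point of $D$ and $\lambda(z_0)>-\infty$, then $\lambda$ is finite near $z_0$ and continuous at $z_0$.
\end{corollary}

\begin{proof}
Take $A=|\lambda(z_0)|+1$. By \eqref{eq:rate}, the restriction of $\lambda$ to $D_A$ is a uniform limit of continuous functions, so it is continuous.

Suppose that $z_k\to z_0$ and $\lambda(z_k)<\lambda(z_0)-\eps$ for some $0<\eps<1$. The set $\{\lambda\ge\lambda(z_0)-\eps\}$ is closed. Let $w_k$ be its point on the segment $[z_0,z_k]$ that is nearest to $z_k$. A segment is non-thin at its endpoints \cite[Theorem~3.8.3]{Ran}. This means that $\lambda(w_k)$ equals the upper limit of $\lambda$ at $w_k$ along $(w_k,z_k]$. Hence $\lambda(w_k)=\lambda(z_0)-\eps$. But $w_k\in D_A$ and $w_k\to z_0$, which contradicts the continuity on $D_A$.

Thus $\lambda$ is lower semicontinuous at $z_0$. It is upper semicontinuous because it is subharmonic.
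\end{proof}

\subsection{Simplicity of the top exponent}
Fix $z\in D$ with $\lambda(z)>-\infty$. Let $U=\{\varphi>0\}$, an open subset of $\R^d$. Let $\mathcal S$ be the norm closure of the set of scalar multiples of the $T_w$, where $w$ ranges over non-empty words with letters in $U$. It is a semigroup.

The next lemma adapts the Zariski closure argument of Goldsheid and Margulis \cite{GM}, together with the minimal rank technique for semigroups of compact operators \cite{RR}.

\begin{lemma}\label{lem:rank}
The semigroup $\mathcal S$ contains an operator of rank one.
\end{lemma}

\begin{proof}
The entire function $\Tr T_z(x)^2$ equals $1$ at $x=0$, so it is non-zero at some point of $U$. By Lidskii's theorem, $\mathcal S$ contains a compact operator $S$ of spectral radius one. The spectral subspace of its eigenvalues of modulus one is finite-dimensional, and $S^n\to0$ on the complementary spectral subspace. Since $\|S^n\|\ge1$, a subsequence of $S^n/\|S^n\|$ converges to a non-zero operator of finite rank.

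Let $F\in\mathcal S$ have minimal positive rank $k$, and let $E$ be its range. Suppose that $k\ge2$. Let $\Gamma$ be the closure of $\{FS|_E\colon S\in\mathcal S\}$. This is a semigroup of operators on $E$, stable under scalars. For $B\in\Gamma$, the operator $BF$ belongs to $\mathcal S$ and has the same rank as $B$. So every non-zero $B\in\Gamma$ is invertible.

By compactness of the unit sphere of $\Gamma$, we have $\|B\|^k\le C|\det B|$ on $\Gamma$. Therefore $\{B\in\Gamma\colon|\det B|=1\}$ is a compact subsemigroup of $GL(E)$. If it is non-empty, it is a group and preserves an inner product on $E$. In either case there is an inner product for which
\begin{equation}\label{eq:conformal}
B^*B=k^{-1}\Tr(B^*B)\,I,\qquad B\in\Gamma .
\end{equation}

For $B=FT_w|_E$, the identity \eqref{eq:conformal} is real analytic in the letters of $w$. It holds for letters in $U$, and hence for all real words. If $w$ contains the letter $0$, then $B$ has rank at most $1<k$, and \eqref{eq:conformal} forces $B=0$. Thus $FT_wPT_{w'}F=0$ for all real words $w$ and $w'$. But by (T3) we can choose these words so that $FT_we\ne0$ and $F^*T_{w'}^*e\ne0$. This is a contradiction.
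\end{proof}

Recall that $\|\Lambda^2M\|$ is the product of the two largest singular values of $M$. The passage from a rank one limit to a gap between exponents goes back, for invertible matrices, to Guivarc'h and Raugi \cite{GR}. In our setting it follows from Proposition~\ref{prop:boundary}.

\begin{proposition}\label{prop:gap}
There is $n$ such that $\E\log\|\Lambda^2M_n\|<2n\lambda(z)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rank}, $\mathcal S$ contains an operator $F=\la\cdot,u\ra v$ with unit vectors $u$ and $v$. For any operators $M'$ and $M''$,
$$
\|M'FM''\|\ge|\la M'v,e\ra|\,|\la M''e,u\ra| .
$$
By \eqref{eq:boundary} and Markov's inequality, there are $\theta>0$ and $n_0$ such that
\begin{equation}\label{eq:theta}
\P\bigl[\|M'FM''\|\ge\theta\|M'\|\,\|M''\|\bigr]\ge1/2
\end{equation}
whenever $M'$ and $M''$ are random products of lengths at least $n_0$. We take $n_0$ so large that \eqref{eq:rate} also holds for $n\ge n_0$.

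Let $0<\eta<\theta/2$. Since $F\in\mathcal S$, there are $s\ge1$ and $\sigma\in\C$ such that $\pi:=\P[\|\sigma M_s-F\|<\eta]>0$. Put $N=\lceil1/\pi\rceil$ and $n=2n_0+Ns$. Divide the middle $Ns$ letters into blocks $I_1,\dots,I_N$ of length $s$, and write $M_n=M_i'M_{I_i}M_i''$.

Let $\mathcal E_i$ be the event $\|\sigma M_{I_i}-F\|<\eta$, and let $\mathcal F_i$ be the event in \eqref{eq:theta} for $M_i'$ and $M_i''$. The events $\mathcal E_i$ are independent, and $\mathcal F_i$ is independent of $\mathcal E_i$. Let $\Sigma$ be the number of indices $i$ for which both occur. Since $1\le N\pi\le2$, we have
$$
\E\Sigma\ge1/2,\qquad\E\Sigma^2\le N\pi+(N\pi)^2\le6 .
$$
Hence $\P[\Sigma>0]\ge1/24$.

On $\mathcal E_i\cap\mathcal F_i$, the first singular value of $\sigma M_n$ is at least $(\theta-\eta)\|M_i'\|\|M_i''\|$, and the second is at most $\eta\|M_i'\|\|M_i''\|$. Their ratio is thus at most $2\eta/\theta$ on this event, and it never exceeds $1$. By \eqref{eq:rate},
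$$
\E\log\|\Lambda^2M_n\|\le2b_n+\tfrac1{24}\log(2\eta/\theta)\le2n\lambda+2C+\tfrac1{24}\log(2\eta/\theta).
$$
Neither $C$ nor $\theta$ depends on $\eta$, so it suffices to take $\eta$ small.
\end{proof}

\subsection{Proof of Theorems~\ref{th:limit}, \ref{th:smooth} and~\ref{th:finite}}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
The case $z=0$ is trivial. Let $z\ne0$, and let $D$ be a disc centred at $z$. By Kingman's theorem, $n^{-1}\log\|M_n\|\to\lambda(z)$ a.s. We claim that, for every $v\ne0$,
\begin{equation}\label{eq:as}
n^{-1}\log|\la M_nv,e\ra|\to\lambda(z)\qquad\text{a.s.}
\end{equation}
If $\lambda(z)=-\infty$, the upper bound by the norm suffices. Otherwise the lower bound follows from \eqref{eq:dev} and the Borel--Cantelli lemma. By the law of large numbers, \eqref{eq:as} remains true when the normalization of Section~\ref{sub:lower} is undone.

For a fixed state take $v=e$. For a random state, condition on $\psi_0$, use \eqref{eq:Zrandom}, and note that $n^{-1}\sum_j\log|\psi_j|^2\to\lambda(0)$ a.s. In both cases the limit is $f(z)$.

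Since $f$ is subharmonic and $f(0)=0$, the set $\{f=-\infty\}$ is polar. The remaining claims follow from Corollary~\ref{cor:cont}.
\end{proof}

\begin{remark}
In \eqref{eq:model} the site $0$ carries no field. Adding an independent copy of the field terms there only replaces the initial vector in \eqref{eq:as} by another a.s.\ non-zero vector. So the limit is unchanged.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Fix $z_0\in\Omega$ and a disc $D$ centred at $z_0$. We work at first with the normalized operators. Put $G_\emptyset=1$, $\Phi_1=\log|G_1|$ and
$$
\Phi_n=\log\left|\frac{G_{[1,n]}\,G_{[2,n-1]}}{G_{[1,n-1]}\,G_{[2,n]}}\right|,\qquad n\ge2 .
$$

\smallskip\noindent\emph{Step 1.} We show that, uniformly for $z$ in a neighbourhood of $z_0$,
\begin{equation}\label{eq:decay}
\|\Phi_n\|_2\le C_kn^{-k}\qquad\text{for all }k .
\end{equation}
By Proposition~\ref{prop:gap} and monotone convergence, there are $\ell$, $N$ and $\gamma>0$ such that
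$$
\E\max\bigl(\log\|\Lambda^2M_\ell\|,-N\bigr)<(2\lambda(z)-6\gamma)\ell
$$
at $z=z_0$. The left-hand side is continuous in $z$, and so is the right-hand side, by Corollary~\ref{cor:cont}. So the inequality holds in a neighbourhood of $z_0$, which we may take inside some $D_A$. Split $M_n$ into blocks of length $\ell$ and a bounded remainder. Submultiplicativity and Hoeffding's inequality give
$$
\P\bigl[\|\Lambda^2M_n\|>e^{(2\lambda-5\gamma)n}\bigr]\le Ce^{-cn}.
$$

With $v=T_z(X_1)e$ and $u=T_z(X_n)^*e$, we have
$$
G_{[1,n]}G_{[2,n-1]}-G_{[1,n-1]}G_{[2,n]}=\bigl\la\Lambda^2M_{[2,n-1]}(v\wedge e),\,u\wedge e\bigr\ra .
$$
The right-hand side has modulus at most $e^{2\beta}\|\Lambda^2M_{[2,n-1]}\|$. By \eqref{eq:dev}, we have $|G_{[1,n-1]}G_{[2,n]}|\ge e^{2(\lambda-\gamma)(n-1)}$ outside an event of probability at most $C_kn^{-k}$. So, for large $n$,
$$
\P\bigl[|\Phi_n|>Ce^{-3\gamma n}\bigr]\le C_kn^{-k}\qquad\text{for all }k .
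$$
By \eqref{eq:mom}, and by Lemma~\ref{lem:small}(1) for bounded $n$, we also have $\|\Phi_n\|_4\le Cn$. Together these bounds give \eqref{eq:decay}.

\smallskip\noindent\emph{Step 2.} Let $g_n=\E\log|G_n|$ and $g_0=0$. For $n\ge2$ we have $\E\Phi_n=g_n-2g_{n-1}+g_{n-2}$. Hence $g_n-g_{n-1}=\sum_{j\le n}\E\Phi_j$, and these sums converge by \eqref{eq:decay}. By \eqref{eq:boundary}, $g_n/n\to\lambda$. Therefore, near $z_0$,
\begin{equation}\label{eq:series}
\lambda(z)=\sum_{n\ge1}\E\Phi_n(z).
\end{equation}
Now undo the normalization. This leaves $\Phi_n$ unchanged for $n\ge2$, and it changes $\lambda$ and $\E\Phi_1$ by the same constant. So \eqref{eq:decay} and \eqref{eq:series} hold for the original operators.

\smallskip\noindent\emph{Step 3.} Let $\varphi_t(J,\xi)=t^{-p}\varphi(J/t,\xi)$. By \eqref{eq:scale},
$$
\E\Phi_n(tz)=\int\Phi_n(z;x_1,\dots,x_n)\prod_{j=1}^n\varphi_t(x_j)\,dx ,
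$$
and the same formula holds for $\Phi_n^2$. Thus $t$ enters only through the density.

By \eqref{eq:adm}, $\partial_t^i\varphi_t$ vanishes wherever $\varphi_t$ does, and $\int|\partial_t^i\varphi_t|^2/\varphi_t\le C_i$ for $1/2\le t\le2$. The $k$-th derivative of $\prod_j\varphi_t(x_j)$ is a sum of $n^k$ products. In each of them at most $k$ factors are differentiated. By the Cauchy--Schwarz inequality and \eqref{eq:decay},
$$
\int\Bigl|\Phi_n(z;x)\,\partial_t^k\prod_j\varphi_t(x_j)\Bigr|\,dx\le C_kn^k\|\Phi_n(tz)\|_2\le C_kn^{-2},
$$
uniformly for $z$ near $z_0$ and $t$ near $1$. Since this holds for every $k$, Fubini's theorem justifies differentiating under the integral any number of times. The series \eqref{eq:series} for $\lambda(tz)$ may then be differentiated term by term, with locally uniform bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
(1) For every $q\times q$ matrix $O$ there is a unit vector $\psi$ with $|\la O\psi,\psi\ra|\ge\|O\|/2$. So Lemma~\ref{lem:small}(1) gives
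$$
\E\log|\la O\psi_j,\psi_j\ra|\ge\log\|O\|-C\ge\log|O_{ab}|-C
$$
for every entry $O_{ab}$. Condition on the couplings, and choose an entry of $e^{-zH_n}$ of largest modulus. This modulus is at least $q^{-n-1}e^{-|z|\|H_n\|}$. Apply the last inequality at the sites $0,1,\dots,n$ in turn, each time with the indices of the chosen entry. By \eqref{eq:Zrandom}, we obtain
$$
\E\log|\la M_nv_0,e\ra|\ge-|z|\,\E\|H_n\|-C(n+1)\ge-C(1+|z|)n .
$$
Since $\|v_0\|\le C|\psi_0|^2$, it follows that $\lambda(z)>-\infty$.

(2) Let $w$ and $w'$ be words. Condition on the value of the spin at the site that separates them. This writes $\la T_{w'}T_we,e\ra$ as a sum of $q$ products of a function of $w$ and a function of $w'$. By (T3), $\dim\mathcal H\le q$. So Lemma~\ref{lem:connect} applies to the set of all operators of norm one. For the normalized operators it gives $\E\log\|M_{k_0}Q\|\ge\log\|Q\|-C$ for every $Q$. Hence $b_{jk_0}\ge-Cj$ for all $j$, and $\lambda(z)>-\infty$.
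\end{proof}

\section{Proof of the result on zeros}\label{sec:zeros}

We obtain the zeros from the Laplacian of the logarithm of the partition function. For the random energy model, this approach is due to Derrida \cite{Der} and was made rigorous by Kabluchko and Klimovsky \cite{KK}.

\begin{proof}[Proof of Theorem~\ref{th:zeros}]
The functions $f_n=n^{-1}\log|Z_n|$ are subharmonic and vanish at $0$. Since $f_n(z)\le|z|\,\|H_n\|/n$, they are a.s.\ bounded above locally uniformly. By the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Hor}, the sequence $f_n$ is a.s.\ relatively compact in $L^1_{\rm loc}(\C)$.

By Theorem~\ref{th:limit} and Fubini's theorem, a.s.\ $f_n\to f$ Lebesgue almost everywhere. So a.s.\ $f_n\to f$ in $L^1_{\rm loc}(\C)$. The measure $\frac1{2\pi}\Delta f_n$ gives mass $1/n$ to each zero of $Z_n$, and it converges to $\mu$ in the sense of distributions. All these measures are positive, so the convergence is vague.

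For the second claim, write $z=e^{s+i\theta}$. Consider a small closed rectangle in the coordinates $(s,\theta)$ contained in $\Omega$. Let $\chi_1(s)$ and $\chi_2(\theta)$ be smooth non-negative functions supported in its sides. By Theorems~\ref{th:limit} and~\ref{th:smooth}, both $f$ and $\partial_s^2f$ are bounded on the rectangle. Hence
$$
2\pi\int\chi_1\chi_2\,d\mu=\iint\chi_1\bigl(\chi_2\,\partial_s^2f+\chi_2''f\bigr)\,d\theta\,ds\le C(\chi_2)\int\chi_1\,ds .
$$
Let $\chi_1$ approximate the indicator of an interval, and cover $K$ by finitely many smaller rectangles on which $\chi_2\equiv1$. This completes the proof.
\end{proof}

\end{document}
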